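# Computational limits of submatrix detection: The exact reach of planted clique

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the detection of an $s_1\times s_2$ submatrix of mean at least $\mu$ in a $d_1\times d_2$ Gaussian matrix. Knight and Chhor found the statistical rate for every shape. They asked whether the computational gap, derived from planted clique in the square case, extends to all shapes. Under the bipartite planted clique conjecture, the polynomial-time rate is $\mu_{\rm c}^2=(1\wedge d_1/s_1^2)(1\wedge d_2/s_2^2)$. Our main result determines how much of this lower bound can be obtained from ordinary planted clique. Above the statistical rate, and up to subpolynomial factors, an accurate Le Cam reduction from planted clique exists if and only if
$$\mu^2\le \mu_{\rm c}^2\wedge\frac{d_1\wedge d_2}{s_1s_2}.$$
The converse covers arbitrary polynomial-size circuits and assumes only the planted clique conjecture. Thus such reductions give the correct rate for all submatrix sizes exactly when the observed matrix is square. For some shapes they cannot certify any part of a polynomially wide gap. For signals of nearly constant strength we prove the same barrier for reductions with secret randomness.

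## 1 Introduction

We observe $\mathbf Y=\mathbf X+\mathbf E\in\mathbb R^{d_1\times d_2}$, where $\mathbf E$ has independent $N(0,1)$ entries. Let $\Theta(\mu)$ consist of the matrices that are at least $\mu$ on a rectangle with at least $s_1$ rows and $s_2$ columns, and vanish elsewhere. We test
$$H_0:\mathbf X=0\qquad\text{against}\qquad H_1:\mathbf X\in\Theta(\mu).$$
The risk of a test is its type I error plus its worst type II error. Put $n=d_1d_2\to\infty$ and
$$\mu_{\rm c}^2=\Big(1\wedge\frac{d_1}{s_1^2}\Big)\Big(1\wedge\frac{d_2}{s_2^2}\Big),\qquad \mu_{\rm s}^2=\mu_{\rm c}^2\wedge\Big(\frac1{s_1}+\frac1{s_2}\Big).$$
Up to logarithmic factors, $\mu_{\rm s}$ is the minimax rate of Knight and Chhor (2026). Their optimal tests scan exponentially many subsets, and they conjecture that efficient tests must do worse.

The usual way to prove such a statement is a reduction from planted clique. Let $\mathbb P_0$ be the law of $G(N,1/2)$, and let $\mathbb P_T$ be this law with a clique added on $T$. In the planted model, the clique $S$ is a uniform $k$-subset of $[N]$.

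**Conjecture PC.** *Fix $\gamma>0$ and $p\in\{1/2,1/4\}$, and let $k\le N^{1/2-\gamma}$. No circuits of polynomial size distinguish $G(N,p)$ from its planted version with total error tending to zero along a subsequence.*

Conjecture BPC is the same statement for a $k_1\times k_2$ biclique in an $N_1\times N_2$ bipartite graph of density $1/2$, where $k_i\le N_i^{1/2-\gamma}$ and $\log N_1\asymp\log N_2$.

**Definition 1.** Let $\log N\asymp\log n$ and $k\le N^{1/2-\gamma}$ for a fixed $\gamma>0$. A *reduction with error $\delta$* is a polynomial-size circuit $F(G,\omega)$ with coins $\omega$, together with a map $\mathbf X=\mathbf X(S,\omega)\in\Theta(\mu)$, such that:

* (R0) under $\mathbb P_0$, $F$ is within total variation distance $\delta$ of $\mathbf E$;
* (R1) under the planted model, $(\mathbf X,F)$ is within distance $\delta$ of $(\mathbf X,\mathbf X+\mathbf E)$.

It is a *Le Cam reduction* if $\omega=(\omega_0,\omega_1)$, the matrix $\mathbf X$ depends only on $(S,\omega_0)$, and (R0) holds jointly with $\omega_0$.

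A Le Cam reduction is therefore an efficient Markov kernel, with shared randomness $\omega_0$, that carries one experiment close to the other. The reduction of Ma and Wu (2015) is of this type. We place no restriction on how $F$ is computed, and the map $\mathbf X$ need not be efficient. Real numbers are rounded to $O(\log n)$ bits, as in Ma and Wu. Our impossibility results use only the signs of the output.

### 1.1 Prior work

The statistical theory begins with Butucea and Ingster (2013). Following Berthet and Rigollet (2013), Ma and Wu (2015) derived the computational rate from planted clique when $d_1=d_2$ and $s_1=s_2$. Hajek, Wu and Xu (2015) and Brennan, Bresler and Huleihel (2018) extended the method to other models.

To reach further problems, Brennan and Bresler (2020) introduced additional hypotheses, including a version of Conjecture BPC. Luo and Zhang (2020) asked whether the hypergraph hypothesis follows from planted clique, and reported failed attempts at a reduction. We know of no published theorem that determines where reductions from planted clique must stop.

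Our starting point is hardness self-amplification (Hirahara and Shimizu, 2023, 2024; Nagda and Raghavendra, 2025; Nagda and Wein, 2026). These works bound the performance of efficient *tests*. We adapt their method to constrain efficient *reductions*. The idea of turning a hypothetical reduction against its own hardness assumption comes from cryptography (Boneh and Venkatesan, 1998).

### 1.2 Our contributions

1. We identify $\mu_{\rm c}$ as the computational rate for every shape under Conjecture BPC. This step uses familiar techniques.
2. We find the exact threshold for the existence of a Le Cam reduction from planted clique. The main step is an *energy bound*: above the statistical rate, $\mu^2s_1s_2$ cannot exceed the smaller dimension of the matrix.
3. For $\mu=n^{-o(1)}$ we extend the energy bound to all reductions in Definition 1. We also show that they cannot increase the exponent of the planted set.

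Section 2 states the results and Section 3 gives the constructions. Sections 4 and 5 discuss consequences and limitations. The impossibility proofs are in the supplement.

### 1.3 Notation

We write $s=s_1s_2$, $B_i=d_i/s_i$, $b=N/k$ and $\rho=1/b$. Note that $k\le b$ and $N\le b^2$. The Euclidean or Frobenius norm is $|\cdot|$, and the operator norm is $\|\cdot\|$. The relation $\lesssim$ hides a factor depending only on fixed parameters, and $\preceq$ hides a factor $n^{o(1)}$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-A})$ for every fixed $A$.

## 2 Main results

Define
$$\mu_{\rm pc}^2=\mu_{\rm c}^2\wedge\frac{d_1\wedge d_2}{s_1s_2}.$$
Throughout, $\varepsilon>0$ is an arbitrary constant and
$$n^{\varepsilon}\mu_{\rm s}\le\mu\le1. \tag{1}$$
Thus detection is statistically possible. In particular $\mu\ge n^{-1/2}$.

**Theorem 1.**

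1. *If $\mu\ge3\mu_{\rm c}\sqrt{\log n}$, a linear-time test has vanishing risk.*
2. *Assume Conjecture BPC. If $\mu\le n^{-\varepsilon}\mu_{\rm c}$, no polynomial-size test has vanishing risk.*

The next theorem is our main result.

**Theorem 2.**

1. *If $\mu\le n^{-\varepsilon}\mu_{\rm pc}$, there is a Le Cam reduction with error $n^{-2}$.*
2. *Assume Conjecture PC. If there is a Le Cam reduction with error $o(\mu)$, then $\mu\preceq\mu_{\rm pc}$.*

The second part follows from this bound.

**Proposition 1 (energy bound).** *Assume Conjecture PC. Every Le Cam reduction with error $o(\mu)$ satisfies*
$$\mu^2s_1s_2\preceq(s_1+d_2)\wedge(s_2+d_1).$$

*Proof of Theorem 2, part 2.* We have $\mu\preceq\mu_{\rm c}$, since otherwise the reduction followed by the test of Theorem 1 would detect the clique. By (1), it follows that $\mu_{\rm s}^2=1/s_1+1/s_2$ and $\mu^2s\ge n^{2\varepsilon}(s_1+s_2)$. Proposition 1 then gives $\mu^2s\preceq d_1\wedge d_2$. ∎

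We briefly describe the proof of Proposition 1. Conjecture PC forces the mean of the output, given the clique, to be nearly a polynomial of bounded degree in the indicator of the clique. Condition (R0) constrains the coefficients of this polynomial in two ways: the output is white, and it carries at most $N^2$ bits about the input. Only the quadratic part can then be large. We split it according to which clique vertex influences which row, and bound its operator norm on every set of $s_1$ rows.

The last theorem allows the planted rectangle to depend on coins that must stay hidden for (R0) to hold. Secret permutations and rotations are examples.

**Theorem 3.** *Assume Conjecture PC. Let $\mu=n^{-o(1)}$ and $s_1\wedge s_2\ge n^\varepsilon$. Every reduction with error $o(\mu)$ satisfies*
$$s_1s_2\preceq d_1\wedge d_2\qquad\text{and}\qquad \frac{\log(s_1s_2)}{\log(d_1d_2)}\le\frac{\log k}{\log N}+o(1).$$
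*The same holds, with error $o(1)$, when the target is a planted $s_1\times s_2$ biclique in a random bipartite graph of density $1/2$.*

## 3 Upper bounds

### 3.1 The test

Consider the sum of all entries, the column sums, the row sums and the individual entries, each scaled to have unit variance. Reject if any of them exceeds $2\sqrt{\log n}$. The type I error is at most $4/n$.

Under $H_1$, these four families contain statistics with means at least
$$\mu s_1s_2/\sqrt n,\qquad \mu s_1/\sqrt{d_1},\qquad \mu s_2/\sqrt{d_2},\qquad \mu.$$
The largest of these equals $\mu/\mu_{\rm c}$. This proves Theorem 1, part 1.

### 3.2 The reduction

Suppose $\mu\le n^{-\varepsilon}\mu_{\rm c}$. By (1), $1/s_1+1/s_2\le n^{-4\varepsilon}\mu_{\rm c}^2$, so $s_i,B_i\ge n^{4\varepsilon}$.

Choose integers $b_i\in[n^{\varepsilon},n]$. Put $k_i=\lfloor b_i^{1-\eta}\rfloor$ for a small constant $\eta$, and $N_i=k_ib_i$. Start from an $N_1\times N_2$ bipartite graph with a possible biclique $A_1\times A_2$, where $|A_i|\ge k_i$.

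**Gaussian entries.** Let $\varphi$ be the standard normal density and $\mu_0=c_0/\sqrt{\log n}$. Following Ma and Wu, replace each edge by a draw from $\varphi(\cdot-\mu_0)$. Replace each non-edge by a draw from the normalized positive part of $2\varphi-\varphi(\cdot-\mu_0)$. For small $c_0$ the negative part has mass at most $n^{-10}$. Up to total error $o(n^{-2})$, the result $\mathbf M$ is standard Gaussian under the null, and has mean $\mu_0\mathbf 1_{A_1}\mathbf 1_{A_2}^\top$ under the alternative.

**Reshaping.** Set
$$t_i=\lceil100b_i/B_i\rceil,\qquad c_i=\lceil100s_i/k_i\rceil,\qquad g_i=\lceil8s_ib_i/(c_it_i)\rceil .$$
For large $n$ we have $t_i\le b_i$, $g_it_i\le N_i$ and $g_ic_i\le d_i$. Let $L_i\in\mathbb R^{d_i\times N_i}$ consist of $g_i$ diagonal blocks of size $c_i\times t_i$, with entries $(c_it_i)^{-1/2}$, padded with zeros. Then $\|L_i\|=1$. Output $L_1\mathbf ML_2^\top$ plus independent Gaussian noise that restores the identity covariance.

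Each block meets $A_i$ with probability at least $t_i/(2b_i)$. The expected number of blocks met is thus at least $4s_i/c_i=n^{\Omega(1)}$. These events are negatively associated, so w.o.p. at least $s_i/c_i$ of them occur.

The output mean then lies in $\Theta(\mu')$, where
$$\mu'^2\gtrsim n^{-2\eta}\mu_0^2\,w_1(b_1)\,w_2(b_2),\qquad w_i(b)=\Big(1\wedge\frac{B_i}b\Big)\Big(1\wedge\frac b{s_i}\Big).$$
Let $I_i$ be the interval with endpoints $s_i$ and $B_i$. On $I_i$ we have $w_i=1\wedge d_i/s_i^2$.

*Proof of Theorem 1, part 2.* Take $b_i=s_i$ and $\eta<\varepsilon/2$. Then $\mu'\ge\mu$, so a successful test would contradict Conjecture BPC. ∎

*Proof of Theorem 2, part 1.* We now need $b_1=b_2$. The bipartite graph is then obtained by halving a graph with $2N_1$ vertices and a clique of size $3k_1$.

If $I_1$ and $I_2$ meet, choose $b_1$ in both, up to rounding. Then $w_1w_2\asymp\mu_{\rm c}^2$. If $I_2$ lies below $I_1$, choose $b_1$ between them. Then $w_1w_2\asymp(b_1/s_1)(B_2/b_1)=d_2/s$. The remaining case is symmetric.

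In all cases $\mu'\ge\mu$ when $\eta<\varepsilon/2$, and the output mean depends only on the clique. ∎

## 4 Comparison with existing results

Let $\tau_i=(s_i/\sqrt{d_i})\vee(\sqrt{d_i}/s_i)$. Since $\mu_{\rm c}^2s=\sqrt{d_1d_2}/(\tau_1\tau_2)$, we have
$$\frac{\mu_{\rm c}^2}{\mu_{\rm pc}^2}=1\vee\frac1{\tau_1\tau_2}\sqrt{\frac{d_1\vee d_2}{d_1\wedge d_2}}. \tag{2}$$

### 4.1 Square matrices

If $d_1=d_2$, then $\mu_{\rm pc}=\mu_{\rm c}$ for all $s_1,s_2$. Up to subpolynomial factors, this recovers the threshold of Ma and Wu (2015) and extends it to rectangular planted blocks.

### 4.2 Imbalanced matrices

If $d_1/d_2$ is polynomially large, the ratio (2) exceeds one on a diamond in the $(\log s_1,\log s_2)$ plane centered at $s_i=\sqrt{d_i}$. At its center, take $d_1=q^{2a}$, $s_1=q^a$, $d_2=q^2$ and $s_2=q$, with $a\ge1$.

| Shape | Statistical rate $\mu_{\rm s}^2$ | Reach of planted clique $\mu_{\rm pc}^2$ | Computational rate $\mu_{\rm c}^2$ |
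|---|---|---|---|
| $a=1$ | $q^{-1}$ | $1$ | $1$ |
| $1<a<2$ | $q^{-1}$ | $q^{1-a}$ | $1$ |
| $a\ge2$ | $q^{-1}$ | at most $q^{-1}$ | $1$ |

For $a\ge2$ the gap is polynomially wide, yet accurate Le Cam reductions from planted clique certify none of it.

### 4.3 Relations between the conjectures

Let $a>1$ and $0<\eta<1\wedge(a-1)/2$. Conjecture BPC asserts that a $q^{a-\eta}\times q^{1-\eta}$ biclique in a $q^{2a}\times q^2$ graph is hard to detect. By Theorem 3, no reduction with error $o(1)$ derives this from planted clique. Running times do not explain the separation, since both problems can be solved in time $n^{O(\log n)}$.

The second inequality of Theorem 3 also shows that no reduction turns cliques of size $N^\alpha$ into bicliques with a larger exponent.

## 5 Discussion

The impossibility results concern the reductions of Definition 1. They do not show that Conjecture PC can hold while Conjecture BPC fails. Three routes remain open.

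* The planted rectangle could depend on the random edges of the input, and not only on the clique and the coins.
* A proof could call the hypothetical test many times, or use computational indistinguishability in place of total variation.
* For polynomially small $\mu$, a reduction could use secret coins, or have an error that tends to zero but is not $o(\mu)$. The latter does not help if the Kullback–Leibler error is subpolynomial (Remark 1).

It would also be interesting to find the exact reach of Conjecture BPC at a fixed aspect ratio.

---

# Supplementary Material

## A Proof of the energy bound

Encode graphs by signs, with $+1$ for an edge. For a set of edges $\alpha$, let $\chi_\alpha$ be the product of their signs and $V(\alpha)$ the set of their endpoints. Fix an integer $D$. All sets $J\subset[N]$ below have at most $D$ elements. Define
$$\xi_J=\sum_{V(\alpha)=J}\chi_\alpha,\qquad c_J(f)=\mathbb E_0[f\xi_J],\qquad p_f(T)=\sum_{J\subset T}c_J(f).$$
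The $\xi_J$ are bounded and orthogonal under $\mathbb P_0$. By the Bonami inequality and duality (O'Donnell, 2014, Chapter 9), for each fixed $r>1$,
$$|c_J(f)|\lesssim\|f\|_{L^1(\mathbb P_0)},\qquad \sum_Jc_J(f)^2\lesssim\|f\|^2_{L^r(\mathbb P_0)}. \tag{3}$$

### A.1 The mean of an efficient statistic

Write $m_f(T)$ for the mean of $f$ under $\mathbb P_T$.

**Lemma 1.** *Assume Conjecture PC. For every $A$ there is $D$ such that, for every $c$ and all large $N$, each $\pm1$-valued circuit $f$ of size $N^c$ satisfies*
$$\mathbb E\,(m_f(S)-p_f(S))^2\le N^{-A}.$$

The proof follows the scheme of Nagda and Raghavendra (2025), with the Paley–Zygmund step of Nagda and Wein (2026) and the boosting idea of Hirahara and Shimizu. We apply the scheme to two copies of the graph in order to obtain an $L^2$ statement.

*Proof.* Suppose the bound fails for infinitely many $N$. Let $f_D$ be the projection of $f$ on the $\chi_\alpha$ with $|V(\alpha)|\le D$, and put $h=f-f_D$. Then $m_h=m_f-p_f$. After its coefficients are rounded and hard-wired, $h$ is computable in polynomial size to any inverse polynomial accuracy.

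Let $\mathbb Q_0$ and $\mathbb Q_T$ be the null and planted laws at density $1/4$. Split a graph $H$ into $(G^1,G^2)$ by sending each edge to $(1,1)$, and each non-edge to a uniform choice among the other three sign pairs. This maps $\mathbb Q_T$ to $\mathbb P_T\otimes\mathbb P_T$, and similarly under the null.

Put $q=\lceil N^{\gamma/4}\rceil$. Let $\mathsf T$ keep each vertex with probability $1/q$, resample all pairs not inside the kept set, and relabel the vertices uniformly at random. Define
$$\Phi(H)=\mathbb E[h(G^1)h(G^2)\mid H],\qquad \Psi(H)=\mathbb E[\Phi(\mathsf TH)\mid H].$$

*Step 1: a test with polynomially small power.* Under $\mathbb Q_0$, $\Phi$ is orthogonal to every function of the edges among $D$ given vertices. Resampling multiplies the Fourier coefficient indexed by $\alpha$ by $q^{-|V(\alpha)|}$, and averaging over relabelings is a contraction. Hence
$$\mathbb E_{\mathbb Q_0}\Psi^2\le q^{-2D}.$$

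Now plant a clique of size $qk$. After $\mathsf T$, its size is $k$ with probability at least $1/(N+1)$. The mean of $\Phi$ under $\mathbb Q_T$ is $m_h(T)^2\ge0$ for every $T$. Therefore
$$\mathbb E\Psi\ge4u,\qquad u:=\frac{N^{-A}}{4(N+1)}.$$

We also have $\mathbb E\Psi^2\lesssim1$. Indeed, $f_D^4$ has bounded $L^2(\mathbb P_0)$ norm by the Bonami inequality, and involves only $\alpha$ with $|V(\alpha)|\le4D$. For a uniform planted clique of size $l\le\sqrt N$,
$$\sum_{|V(\alpha)|\le4D}(\mathbb E\chi_\alpha)^2\lesssim\sum_{j\le4D}N^j(l/N)^{2j}\lesssim1.$$
By Cauchy–Schwarz, $\mathbb Eh^4\lesssim1$ under every such model. Jensen's inequality gives the claimed bound on $\mathbb E\Psi^2$.

By Paley–Zygmund, $\Psi\ge2u$ with planted probability $\gtrsim u^2$. Estimate $\Psi$ to within $u/2$ by sampling, and compare the estimate with $3u/2$. This gives a polynomial-size test $\psi$ that is invariant under relabeling. It accepts with the same probability $p\gtrsim u^2$ under every $\mathbb Q_{T'}$ with $|T'|=qk$. Under $\mathbb Q_0$ it accepts with probability at most $2q^{-2D}u^{-2}$.

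*Step 2: boosting.* Let $H\sim\mathbb Q_{T''}$ with $|T''|=q^2k\le N^{1/2-\gamma/3}$. Condition on the kept set meeting $T''$ in a given set $T'$ of size $qk$. The resampled graph $H'$ then has law $\mathbb Q_{T'}$ and is independent of the kept set. Each pair not inside $T'$ is kept with probability at most $1/q$.

Conditioning on $\psi(H')=1$ moves the law of $H'$ by relative entropy at most $\log(1/p)$. Shearer's inequality says that, relative to a product measure, a random marginal containing each coordinate with probability at most $1/q$ retains on average at most a fraction $1/q$ of the relative entropy. So the law of $H$ moves by relative entropy at most $q^{-1}\log(1/p)=o(1)$.

By Pinsker's inequality and Bayes' rule,
$$\mathbb E\,\big|\,\mathbb P(\psi(H')=1\mid H,T')/p-1\big|=o(1).$$
Averaging over $T'$ shows that, with probability $1-o(1)$ over $H$,
$$\mathbb P(\psi(\mathsf TH)=1\mid H)\ge\frac{p}{2(N+1)}.$$

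Run $\psi(\mathsf TH)$ independently $\lceil N^2/p\rceil$ times, and accept if any run accepts. The type II error vanishes. The type I error is $O(N^2u^{-4}q^{-2D})$, which vanishes if $D$ is large in terms of $A$ and $\gamma$. This contradicts Conjecture PC. ∎

### A.2 Polynomials of a random set

Let $z_v=\mathbf 1\{v\in S\}$ and $x_v=z_v-\rho$, and write $x^J=\prod_{v\in J}x_v$. The *independent model* has i.i.d. Bernoulli$(\rho)$ variables $z_v$. It gives $|S|=k$ with probability at least $1/(N+1)$. Hence an event that holds w.o.p. in that model also holds w.o.p. for a uniform $k$-set.

For a fixed set $W$ we will use
$$\mathbb P(|S\cap W|\ge\ell)\le\binom{|W|}{\ell}\rho^\ell. \tag{4}$$
Put $\kappa_0=\gamma\wedge1/16$. Parts 3 and 4 of the next lemma are in the spirit of Kim and Vu (2000).

**Lemma 2.** *Let $(a_J)$ lie in a Euclidean space, and put $\|a\|_2^2=\sum_J|a_J|^2$.*

1. *We have $\sum a_Jz^J=\sum\tilde a_Jx^J$, where $a\mapsto\tilde a$ is linear with scalar coefficients and $\|\tilde a-a\|_2\lesssim N^{-\gamma}\|a\|_2$.*
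2. *$\mathbb E\,|\sum a_Jx^J|^2\lesssim\sum\rho^{|J|}|a_J|^2$.*
3. *Let $\sigma^2=\max_I\sum_{J\supset I}\rho^{|J\setminus I|}|a_J|^2$. For each fixed $\eta>0$, w.o.p. $|\sum a_Jx^J|\le N^\eta\sigma$.*
4. *Let the $a_J$ be scalars with $\|a\|_2\le\sigma$, and fix $0<\kappa\le\kappa_0$. Let $W$ be the union of the sets $J$ with $|a_J|>\sigma N^{-\kappa}$. Then $|W|\le DN^{2\kappa}$, and w.o.p.*
$$\Big|\sum_{J\subset S}a_J-\sum_{J\subset S\cap W}a_J\Big|\le\sigma N^{-\kappa/2}.$$

*Proof.* (1) We have $\tilde a=e^{\rho\partial}a$, where $(\partial a)_J=\sum_{v\notin J}a_{J\cup\{v\}}$. The operator $\partial$ is nilpotent and has norm at most $\sqrt{DN}$. Finally, $\rho\sqrt N\le N^{-\gamma}$.

(2) In the independent model this is orthogonality. The conditional second moment given $|S|=l$ is a polynomial $Q(l)$ of degree at most $2D$, nonnegative on $\{0,\dots,N\}$. Put $w=\lceil\sqrt k\rceil$ and choose integers $l_i\in[k+2iw,\,k+(2i+1)w)$ for $0\le i\le2D$. Lagrange interpolation gives $Q(k)\lesssim\sum_iQ(l_i)$. Now average over the $l_i$. Each of these values has binomial probability $\gtrsim1/w$, so the claim follows.

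(3) Work in the independent model, and let $z'$ be a copy of $z$. By multilinearity and Jensen's inequality, replacing $x$ by $z-z'$ can only increase moments. Write $z_v-z'_v=\epsilon_vy_v$, with independent signs $\epsilon_v$ and Bernoulli variables $y_v$ of mean at most $2\rho$.

The Bonami inequality in the signs, which also holds for Euclidean coefficients, bounds the $2r$-th moment by a constant times
$$\mathbb E\Big(\sum_J|a_J|^2y^J\Big)^r.$$
Expand the power and sum over $J_r,\dots,J_1$ in turn. At each stage there are boundedly many choices for the intersection of $J_i$ with $J_1\cup\dots\cup J_{i-1}$, so the stage contributes $O(\sigma^2)$. The moment is therefore $O(\sigma^{2r})$. Apply Markov's inequality with $r$ large.

(4) The bound on $|W|$ is immediate. The difference of the two sums has coefficients $a_J\mathbf 1\{J\not\subset W\}$. By part 1, its recentered coefficients are each $O(\sigma N^{-\kappa})$ and have $\ell_2$ norm $O(\sigma)$. The variance parameter in part 3 is thus $O(\sigma^2(N^{-2\kappa}+\rho))=O(\sigma^2N^{-2\kappa})$. ∎

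### A.3 Discarding exceptional outputs

From now on, replace $F$ by its matrix of signs. Choose an $s_1\times s_2$ rectangle $R=R(S,\omega)$ inside the support of $\mathbf X$, as a function of $\mathbf X$. Since $\mu\le1$, the sign of an $N(\mu,1)$ variable has mean at least $0.68\mu$. Hence (R1) with $\delta=o(\mu)$ gives
$$\mathbb E\,\frac1s\sum_{e\in R}F_e\ge\frac\mu2. \tag{5}$$
This is the only consequence of (R1) that we use. It also holds for a biclique target, with $\mu=1$.

**Lemma 3.** *There is a constant $D$ with the following property. Let $a(G,\omega)\in[0,1]$ be any function, efficient or not, with $\mathbb E_0(1-a)=o(\mu)$. Let $p_{e,\omega}$ be the polynomial $p_f$ for $f=a(\cdot,\omega)F_e(\cdot,\omega)$. Then, for large $N$,*
$$\mathbb E\,\frac1s\sum_{e\in R}p_{e,\omega}(S)\ge\frac\mu3.$$

*Proof.* Apply Lemma 1 with $A$ large to every circuit $F_e(\cdot,\omega)$. This lets us replace $F_e$ in (5) by $p_{F_e}(S)$ at a cost $o(\mu)$. It remains to bound the polynomials of $g_e=(1-a)F_e$.

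Fix $\omega$ and put $\delta_\omega=\mathbb E_0[1-a\mid\omega]\vee n^{-1}$. Use (3) with $r$ close to one. The coefficients of $g_e$ are each $O(\delta_\omega)$, and their $\ell_2$ norm is $O(\delta_\omega N^{\kappa_0/2})$.

Apply Lemma 2(4) with $\kappa=\kappa_0$. By (4), for a large constant $C$, the associated sets $W$ all meet $S$ in at most $C$ points, except with probability $N^{-D}n^{-1}$. Off the exceptional events, $\max_e|p_{g_e}(S)|\lesssim\delta_\omega$. On them we use the trivial bound $O(N^D)$.

Hence $\mathbb E\max_e|p_{g_e}(S)|\lesssim\mathbb E\,\delta_\omega=o(\mu)$. ∎

### A.4 Proof of Proposition 1

By symmetry it suffices to prove $\mu^2s\preceq s_1+d$, where $d=d_2$. For a sign matrix $w$, let
$$a(\omega_0,w)=1\wedge\frac{2^{-n}}{\mathbb P_0(F=w\mid\omega_0)}.$$
By (R0), $\mathbb E_0(1-a)\le\delta$. Given $\omega_0$, the null law of $F$ weighted by $a$ is at most the uniform law.

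Fix $\omega_0$ and put $f(G)=\mathbb E_{\omega_1}[aF]$. Write the matrix-valued polynomial of $f$ as
$$P(S)=\sum_JC_Jx^J.$$
Let $P_U$ be its restriction to a set of rows $U$. We will show that, for every fixed $\eta>0$ and uniformly in $\omega_0$,
$$\mathbb E\max_{|U|=s_1}\|P_U(S)\|\lesssim N^\eta\sqrt{s_1+d}. \tag{6}$$

This suffices. The rectangle $R$ does not depend on $\omega_1$, so Lemma 3 applies to $P$ by linearity. The average of $P$ over $R$ is at most $\max_U\|P_U\|/\sqrt s$. Thus (6) gives $\mu\sqrt s\lesssim N^\eta\sqrt{s_1+d}$.

**Step 1: two constraints on the coefficients.** For a fixed matrix $\Gamma$, domination by the uniform law gives
$$\mathbb E_0\langle f,\Gamma\rangle^2\le\mathbb E_0[a\langle F,\Gamma\rangle^2]\le|\Gamma|^2.$$
Next, $f(G)/|f(G)|$ takes at most $2^{N^2}$ values. For a uniform sign matrix, the largest squared inner product with these unit vectors has mean $O(N^2)$. Hence
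$$\mathbb E_0|f|^2=\mathbb E_0[a\langle F,f(G)\rangle]\lesssim N\,(\mathbb E_0|f|^2)^{1/2}.$$
By (3) and Lemma 2(1),
$$\sum_J\langle C_J,\Gamma\rangle^2\lesssim|\Gamma|^2\quad\text{for all }\Gamma,\qquad\qquad\sum_J|C_J|^2\lesssim N^2. \tag{7}$$
Let $C_{J,i}$ be row $i$ of $C_J$. The first inequality in (7) implies
$$|C_J|\lesssim1,\qquad\sum_J|C_{J,i}|^2\lesssim d. \tag{8}$$

**Step 2: the case $d\le b$.** By (8), the variance parameter of each row in Lemma 2(3) is $O(1+d/b)=O(1)$. So w.o.p. every row of $P(S)$ has norm $O(N^\eta)$. All quantities here are polynomially bounded, and (6) follows.

**Step 3: reduction to the quadratic part.** Assume $d>b$, and let $P^{(h)}$ collect the terms with $|J|=h$. Lemma 2(2), (7) and (8) give
$$\mathbb E|P^{(h)}|^2\lesssim b^{-h}(N^h\wedge N^2).$$
For $h\ne2$ this is $O(b)$, and hence $O(d)$. For $h=2$ it is $O(b^2)$. It remains to treat $P^{(2)}$ when $b<d<b^2$.

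Write $C_{uv}=C_{\{u,v\}}$. Define the rows *influenced* by a vertex $u$ to be
$$A_u=\Big\{i:\ \sum_{v\ne u}|C_{uv,i}|^2>b\Big\},$$
and let $\Pi_u$ be the projection on these rows. By (8),
$$|A_u|\lesssim N/b=k,\qquad\#\{u:i\in A_u\}\lesssim d/b. \tag{9}$$
Decompose $P^{(2)}=P'+P''$, where
$$P'=\sum_{u<v}x_ux_v(I-\Pi_u-\Pi_v)C_{uv},\qquad P''=\sum_{u\ne v}x_ux_v\,\Pi_uC_{uv}.$$

**Step 4: every row of $P'$ is short.** Fix a row $i$ and consider the variance parameter in Lemma 2(3).

* The empty set contributes $O(\rho^2d)=O(1)$.
* A pair contributes $O(1)$ by (8).
* A vertex $u$ with $i\notin A_u$ contributes at most $\rho b=1$.
* If $i\in A_u$, the coefficient of $\{u,v\}$ vanishes unless $i\in A_v$. By (8) and (9), $u$ contributes $O(\rho d/b)=O(1)$.

So w.o.p. $\|P'_U\|\lesssim N^\eta\sqrt{s_1}$ for all $U$ of size $s_1$.

**Step 5: $P''$ has small operator norm.** Work in the independent model. The decoupling inequality holds in any norm (Vershynin, 2018, Section 6.1). It bounds each $L^r$ norm of $\|P''\|$ by four times that of
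$$\Big\|\sum_ux_uM_u\Big\|,\qquad M_u=\sum_{v\ne u}x'_v\,\Pi_uC_{uv},$$
where $x'$ is an independent copy of $x$.

We use the matrix Bernstein inequality (Tropp, 2012) in the following form. Let $Z_j$ be independent centered matrices of polynomial dimensions. Suppose that $\|Z_j\|\le L$, and that $\|\sum\mathbb EZ_jZ_j^\top\|$ and $\|\sum\mathbb EZ_j^\top Z_j\|$ are at most $\sigma^2$. Then w.o.p. $\|\sum Z_j\|\le(\sigma+L)\log^2N$.

For unit vectors $y\in\mathbb R^d$ and $y'\in\mathbb R^{d_1}$, the first inequality in (7) gives
$$\sum_v|\Pi_uC_{uv}y|^2=\sum_{i\in A_u}\sum_v\langle C_{uv},e_iy^\top\rangle^2\lesssim k,$$
$$\sum_v|C_{uv}^\top\Pi_uy'|^2=\sum_{j\le d}\sum_v\langle C_{uv},\Pi_uy'e_j^\top\rangle^2\lesssim d.$$
So $M_u$ has $L\lesssim1$ and $\sigma^2\lesssim\rho(k+d)\lesssim d/b$. Hence w.o.p.
$$\max_u\|M_u\|\le\Lambda:=O\big(\sqrt{d/b}\,\log^2N\big).$$
Given $x'$, apply Bernstein's inequality again, with $L=\Lambda$ and $\sigma^2=k\Lambda^2$. Since $k\le b$, w.o.p.
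$$\Big\|\sum_ux_uM_u\Big\|\lesssim\sqrt d\,\log^4N.$$

Thus every fixed $L^r$ norm of $\|P''\|$ is $O(\sqrt d\log^4N)$ in the independent model. Conditioning on $|S|=k$ costs a factor $(N+1)^{1/r}$. Taking $r$ large proves (6). ∎

**Remark 1.** Proposition 1 also holds if the two total variation errors are replaced by Kullback–Leibler divergences from the target laws that are $n^{o(1)}$ on average. Take $a=1$. The Donsker–Varadhan formula gives both estimates of Step 1 with an extra factor $1+K$, where $K$ is the null divergence given $\omega_0$. It also shows that the planted divergence changes the left side of (5) by at most $n^{o(1)}/\sqrt s$. This is $o(\mu)$ unless the conclusion already holds.

## B Proof of Theorem 3

The output need not be white once the coins are fixed, so (7) is unavailable. We use incompressibility instead.

Let $\ell(\Gamma)$ be the prefix Kolmogorov complexity of an integer matrix $\Gamma$, given $N,d_1,d_2$. Call a sign matrix $w$ *typical* if
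$$\langle w,\Gamma\rangle^2\le\big(2\ell(\Gamma)+\log^2N\big)|\Gamma|^2\quad\text{for every integer matrix }\Gamma. \tag{10}$$
By the inequalities of Hoeffding and Kraft, a uniform sign matrix is typical w.o.p.

Apply Lemma 3 with $a=\mathbf 1\{F\text{ typical}\}$, and fix a value of $\omega$ at which its conclusion holds. Put
$$\tilde F=aF,\qquad c_{e,J}=\mathbb E_0[\tilde F_e\xi_J],\qquad p_e=p_{e,\omega},\qquad R=U\times V.$$
The matrix $\tilde F$ satisfies (10) for every input graph. By (3), $\sum_Jc_{e,J}^2\lesssim1$.

### B.1 Attaching clique vertices to rows and columns

Fix a small $\kappa\le\kappa_0$. Let $W_e$ be the set that Lemma 2(4) associates with $p_e$, and put $W(Q)=\bigcup_{e\in Q}W_e$. Let $t=\lceil C_2/\mu\rceil=N^{o(1)}$, where the constant $C_2$ is chosen below.

For a constant $C_1$ not depending on $C_2$, the following hold with probability at least $1-N^{-D}n^{-1}$.

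1. For every $e$, $|S\cap W_e|\le C_1$ and $|p_e(S)-p_e(S\cap W_e)|\lesssim N^{-\kappa/2}$.
2. For every rectangle $Q$ with sides at most $t+1$, $|S\cap W(Q)|\le C_1t$.
3. For every set $Q_2$ of at most $t$ columns, $|S\cap W([d_1]\times Q_2)|\le K_1$. The symmetric statement holds with $K_2$. Here $K_i=k\wedge N^{4\kappa}(1+d_i/b)$.

These follow from Lemma 2(4), inequality (4) and a union bound over $n^{O(t)}$ rectangles. For item 2, use $|W(Q)|\rho\le N^{-1/4}$. For item 3, use $|W([d_1]\times Q_2)|\le d_1N^{3\kappa}$. The complementary event contributes $o(\mu)$ to Lemma 3, and we discard it.

Given $S$, sample $i_1,\dots,i_t\in U$ and $j_1,\dots,j_t\in V$ independently and uniformly. Label each row $i\in U$ and column $j\in V$ by
$$T_1(i)=S\cap W(\{i,i_1,\dots,i_t\}\times\{j_1,\dots,j_t\}),$$
$$T_2(j)=S\cap W(\{i_1,\dots,i_t\}\times\{j\}).$$
For $e=(i,j)$ put $T(e)=T_1(i)\cup T_2(j)$. This set has at most $C_1t$ elements.

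Draw $e=(i_0,j_0)$ uniformly from $R$, and consider the grid of $(t+1)^2$ cells $(i_u,j_v)$. Call a cell exceptional if its set $W$ contains a vertex of $S$ that belongs to the set of no other cell. By item 2 there are at most $C_1t$ exceptional cells. By exchangeability, the cell $(i_0,j_0)$ is exceptional with probability at most $C_1/t$. If it is not exceptional, then $T(e)\cap W_e=S\cap W_e$.

Both $p_e(S\cap W_e)$ and $p_e(T(e)\cap W_e)$ are bounded, by item 1. Moreover,
$$|p_e(T(e))-p_e(T(e)\cap W_e)|\lesssim t^DN^{-\kappa}=o(\mu).$$
So for $C_2$ large, the expected average of $p_e(T(e))$ over $R$ is at least $\mu/4$.

Select a degree $h\le D$ that carries at least a fraction $1/(D+1)$ of this average. Define the random collection
$$\mathcal I=\{(e,J):e\in R,\ J\subset T(e),\ |J|=h\},$$
taken to be empty on the discarded event. Put $\pi(e,J)=\mathbb P((e,J)\in\mathcal I)$. Since $\pi(e,J)\le\mathbb P(J\subset S)\le b^{-h}$, we have
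$$s\preceq\sum\pi(e,J)\,c_{e,J},\qquad\sum\pi(e,J)\preceq s,\qquad\sum\pi(e,J)^2\preceq sb^{-h}. \tag{11}$$
The collection $\mathcal I$ is determined by $U$, $V$ and the labels. It can therefore be described with $N^{o(1)}(s_1+s_2)$ bits.

### B.2 Three counting bounds

First, apply Cauchy–Schwarz to (11), using $\sum_{e,J}c_{e,J}^2\lesssim n$. This gives
$$sb^h\preceq n. \tag{12}$$

For the other two bounds we use a sampling argument in the style of Maurey. Take independent copies $\mathcal I_1,\dots,\mathcal I_L$ of $\mathcal I$ and an independent graph $G\sim\mathbb P_0$. Set
$$\Gamma_e=\sum_{l\le L}\ \sum_{J:(e,J)\in\mathcal I_l}\xi_J(G).$$
By (11) and the orthogonality of the $\xi_J$,
$$Ls\preceq\mathbb E\langle\tilde F,\Gamma\rangle,\qquad\mathbb E|\Gamma|^2\preceq Ls+L^2sb^{-h}.$$
Suppose $L\le\lceil b^h\rceil$, and let $\ell\ge1$ be a deterministic bound on $\ell(\Gamma)$. Then (10) and Cauchy–Schwarz yield
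$$Ls\preceq\ell.$$
We apply this in two ways, recalling that $s_1+s_2\le2sn^{-\varepsilon}$.

Take $L=\lceil b^h\rceil$, and describe $\Gamma$ by $G$ and the collections. Then $\ell\preceq N^2+L(s_1+s_2)$, so
$$sb^h\preceq N^2. \tag{13}$$

Take $L=1$, and describe $\Gamma$ by $\mathcal I$ and the values $\xi_J(G)$ that occur in it. If $\mathcal I$ never contains more than $M$ distinct sets $J$, then $\ell\preceq s_1+s_2+M$. Hence
$$s\preceq M. \tag{14}$$

### B.3 Conclusion

We may always take $M=k^h$. Together with (12), this gives
$$\log s\le h\log k+o(\log N),\qquad h\log b\le\log(n/s)+o(\log N).$$
Eliminating $h$ and using $N=kb$ proves the second inequality of the theorem.

For the first inequality, note that the row labels use at most $K_1$ vertices in total, and the column labels at most $K_2$.

Every $J$ in $\mathcal I$ is the union of a subset of one row label and a set of at most $D$ vertices from the column labels. So we may take $M\preceq s_1(K_2+1)^D$, and (14) gives $s_2\preceq(K_2+1)^D$. If $d_2\le b$, then $K_2\le2N^{4\kappa}$. For small $\kappa$ this contradicts $s_2\ge n^\varepsilon$. Thus $b<d_2$, and symmetrically $b<d_1$.

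Only $N^{o(1)}(s_1+s_2)$ sets $J$ lie inside a single label. By (14), this rules out $h\le1$. Two cases remain.

* If $h=2$, every other set $J$ consists of one vertex from a row label and one from a column label. So (14) gives
$$s\preceq K_1K_2\le2N^{4\kappa}\,k\,\frac{d_1\wedge d_2}{b}\le2N^{4\kappa}(d_1\wedge d_2).$$
* If $h\ge3$, then (13) gives
$$s\preceq N^2/b^3\le b<d_1\wedge d_2.$$

Since $\kappa$ can be taken arbitrarily small, $s\preceq d_1\wedge d_2$. The argument used only (5) and the typicality of the null output, so it also covers the biclique target. ∎
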